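\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tM}{\widetilde M}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Iso}{Iso}

\begin{document}

\title[Lyapunov Exponents on a Riemannian Manifold]{Positive Lyapunov Exponents for Brownian and Langevin Flows on a Riemannian Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brownian motion and Langevin dynamics on a closed Riemannian manifold define stochastic flows on its frame bundle. We prove that these flows have a positive Lyapunov exponent, for every mass, friction and noise strength, unless each point of the universal cover is fixed by a one-parameter group of isometries. Outside this case, every perturbation that is not an infinitesimal isometry grows exponentially. In dimensions two and three we determine all metrics with zero exponent.
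\end{abstract}
\maketitle

\section{Introduction}

The rate at which nearby trajectories separate is a basic measure of chaos in a mechanical system. For free motion on a closed Riemannian manifold this rate is positive when the curvature is negative. In other geometries it is hard to control. It vanishes almost everywhere on an ellipsoid, and for a typical metric on the sphere it is not known whether it is positive on a set of positive measure. Noise is expected to simplify the picture, since it destroys invariant tori and forces each trajectory to sample the whole geometry.

Carverhill and Elworthy \cite{CE} introduced the corresponding stochastic invariant in 1986. One rolls the manifold along a Brownian path, starting from two nearby frames, and measures the exponential rate $\lambda$ at which the frames separate. Their results leave open the question of which manifolds have $\lambda>0$, and we know of no later answer, even for surfaces. This is the question we address, both for Brownian motion and for a particle of positive mass subject to friction and noise. We first describe the argument informally, and then compare it with earlier work.

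A small change of frame consists of a displacement $\xi$ and a skew-symmetric matrix $A$. Along a path $x_t$ they evolve by
\begin{equation}\label{intro}
\nabla_{\dot x}\xi=A\dot x,\qquad \nabla_{\dot x}A=R(\dot x,\xi),
\end{equation}
where $R$ is the curvature tensor. These are the equations of Killing transport \cite{Kostant}. They define a linear connection, so the solution depends on the path but not on the speed at which it is traversed. A random path can approximate any loop. Thus, if $\lambda=0$, we expect the holonomy group of this connection to preserve a Euclidean structure, up to scale, on each irreducible piece.

Suppose for simplicity that a metric is preserved. The curvature of the connection is then skew-symmetric. But this curvature is also a variation of $R$, and so it has the pair symmetry of the Riemann tensor. The two symmetries act on overlapping pairs of indices of a single three-index tensor, which must therefore vanish. Hence the piece in question is flat, and flat pieces consist of Killing fields. In other words, only symmetry can prevent exponential separation.

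In \cite{CE}, the exponents were determined for surfaces of constant negative curvature. That paper also gives a lower bound modeled on those for geodesic flows, and an upper bound for positively curved surfaces. Symmetric spaces were treated by Liao \cite{Liao}. The principle that equal exponents force an invariant structure is due to Furstenberg \cite{F}. It was extended to Markov chains by Ledrappier \cite{Led}, and to stochastic flows by Carverhill \cite{Car} and Baxendale \cite{Bax}. Positivity has since been proved for particular systems, including weakly perturbed Hamiltonian systems with one degree of freedom \cite{BG} and models from fluid mechanics \cite{BBP1,BBP2}. For random volume-preserving diffeomorphisms it holds for a dense set of driving measures \cite{ES}. Dolgopyat and Krikorian \cite{DK} proved a rigidity theorem for zero exponents near random rotations of a sphere.

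Our probabilistic argument is closest to those of \cite{Bax,BBP1}. There are two differences. First, the usual way to exclude invariant structures is to check a bracket or controllability condition for the linearized system. Here the metric is arbitrary, and these conditions may fail on the frame bundle itself, so we use regularity only for the position and velocity. Second, invariant structures do occur for some metrics, and the task is to identify them. This is done by the curvature argument of Section \ref{sec:curv}, which is the main new step.

\subsection{Summary of the Main Results}\label{sec:summary}
Let $M$ be a closed, connected, smooth Riemannian manifold of dimension $n\ge2$. Write $\tM$ for its universal cover, $O(M)$ for its orthonormal frame bundle, and $H_v$, $v\in\R^n$, for the standard horizontal vector fields. Fix a friction coefficient $\gamma>0$, a noise strength $\sigma>0$, and a Wiener process $W$ in $\R^n$. For a mass $m>0$ we consider
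\begin{equation}\label{langevin}
du_t=H_{v_t}(u_t)\,dt,\qquad m\,dv_t=-\gamma v_t\,dt+\sigma\,dW_t,
\end{equation}
and for $m=0$ we consider the flow of \cite{CE},
\begin{equation}\label{brownian}
du_t=\frac{\sigma}{\gamma}\sum_i H_{e_i}(u_t)\circ dW^i_t.
\end{equation}
For this form of the Langevin equation, and its convergence to \eqref{brownian} as $m\to0$, see \cite{BHVW}. With $\gamma=\sigma=0$, Eq.~\eqref{langevin} would describe geodesic motion.

The process $v_t$ does not depend on $u_0$. In both cases we therefore obtain random diffeomorphisms $\phi_t:u_0\mapsto u_t$ of $O(M)$. The limit
\[
\lambda=\lim_{t\to\infty}\frac1t\log\|d\phi_t(u_0)\|
\]
exists almost surely and is a nonnegative constant, independent of the initial condition. We prove the following.

\begin{enumerate}
\item Whether $\lambda=0$ depends only on the metric, and not on $m$, $\gamma$ or $\sigma$ (Proposition \ref{criterion}).
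\item Suppose that some point of $\tM$ has finite stabilizer in $\Iso(\tM)$. Then $\lambda>0$. Moreover, every tangent vector to $O(M)$ that does not come from a Killing field of $\tM$ almost surely grows exponentially (Theorem \ref{main}).
\item If $n=2$, then $\lambda=0$ exactly when the curvature is a nonnegative constant. If $n=3$, then $\lambda=0$ exactly when $\tM$ is Euclidean space, a round sphere, a round $S^2\times\R$, a Berger sphere, or the Heisenberg group with a left-invariant metric (Theorem \ref{lowdim}).
\end{enumerate}

The hypothesis in (2) holds whenever the Ricci tensor has $n$ distinct eigenvalues at one point. On some manifolds it holds for every metric. The list in (3) shows that it cannot be omitted, even if locally symmetric spaces are excluded. For $n\ge4$ we do not classify the zero-exponent metrics among those with continuous isotropy at every point. For these we have only the holonomy criterion of Proposition \ref{criterion} and its consequences.

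\section{Linearized Motion on the Frame Bundle}\label{sec:lin}
We begin with the deterministic geometry. Our convention is $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$.

\subsection{Killing Transport}
On the vector bundle $E=TM\oplus\so(TM)$ define the connection
\begin{equation}\label{D}
D_X(\xi,A)=\big(\nabla_X\xi-AX,\ \nabla_XA-R(X,\xi)\big).
\end{equation}
The words \emph{parallel}, \emph{transport} and \emph{holonomy} will refer to $D$. A \emph{subquotient} is a bundle $E'/E''$, where $E''\subsetneq E'$ are parallel subbundles of $E$. It inherits a connection, and is \emph{irreducible} if it has no nonzero proper parallel subbundle.

Let $\theta$ and $\omega$ be the solder and connection forms of $O(M)$. We identify a vector $U\in T_uO(M)$ with the element $(u\theta(U),u\omega(U)u^{-1})$ of $E$, and give it the norm of that element.

\begin{lemma}\label{linearization}
For any continuous path $v_t$, the linearization of $\dot u=H_{v_t}(u)$ is transport along the projected curve $x_t$.
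\end{lemma}
\begin{proof}
Let $u_t^s$ be a family of solutions. Then $\theta(\partial_tu)=v_t$ and $\omega(\partial_tu)=0$ do not depend on $s$. Evaluating the two structure equations on $(\partial_tu,\partial_su)$ gives
\[
\partial_t\,\theta(\partial_su)=\omega(\partial_su)v_t,\qquad
\partial_t\,\omega(\partial_su)=u^{-1}R\big(uv_t,u\theta(\partial_su)\big)u.
\]
The frame $u_t$ is $\nabla$-parallel along $x_t$, so this is \eqref{intro}.
\end{proof}

The lemma identifies the tangent lifts of the fields $H_v$. It therefore also applies to \eqref{brownian}, with transport understood in the Stratonovich sense.

By \cite{Kostant}, the parallel sections of $E$ over $\tM$ are the pairs $(Y,\nabla Y)$ with $Y$ a Killing field. Their values form a parallel subbundle, which descends to a subbundle $\cK$ over $M$. We record two consequences:
\begin{enumerate}
\item[(K1)] Every flat parallel subbundle of $E$ is contained in $\cK$.
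\item[(K2)] The space $\cK_x\cap\so(T_xM)$ is the Lie algebra of the stabilizer in $\Iso(\tM)$ of a lift of $x$.
\end{enumerate}

\subsection{The Curvature of the Connection}
The following formula is classical. We include the computation because everything below depends on it.

\begin{lemma}\label{curvature}
The curvature $\Theta$ of $D$ is given, for $e=(\xi,A)$, by
\begin{equation}\label{Theta}
\Theta(X,Y)e=\big(0,R_e(X,Y)\big),\qquad R_e=\nabla_\xi R-A\cdot R,
\end{equation}
where $(A\cdot R)(X,Y)=[A,R(X,Y)]-R(AX,Y)-R(X,AY)$.
\end{lemma}
\begin{proof}
Write $D_X=\nabla_X-B_X$, with $B_X(\xi,A)=(AX,R(X,\xi))$. Then $\Theta(X,Y)$ is the curvature of $\nabla$ plus $-(\nabla_XB)_Y+(\nabla_YB)_X+[B_X,B_Y]$. The first component of $\Theta(X,Y)e$ is
\[
R(X,Y)\xi+R(Y,\xi)X+R(\xi,X)Y=0.
\]
The second is
\[
[R(X,Y),A]-(\nabla_XR)(Y,\xi)+(\nabla_YR)(X,\xi)+R(X,AY)+R(AX,Y).
\]
The second Bianchi identity turns this into $R_e(X,Y)$.
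\end{proof}

Identify $\Lambda^2T_xM$ with $\so(T_xM)$, and let $\langle\cdot,\cdot\rangle$ be the standard invariant inner product. Then $R$ and each $R_e$ are \emph{symmetric} operators on $\so(T_xM)$. For $e=(0,A)$ we write $R_A$ in place of $R_e$, so that
\begin{equation}\label{RA}
R_A=-[\ad A,R].
\end{equation}

\section{Transport Along Random Paths}\label{sec:random}

\subsection{The Base Process}
Let $Z_t=x_t\in M$ if $m=0$, and let $Z_t=(x_t,\dot x_t)\in TM$ if $m>0$. The first process is a time-scaled Brownian motion. The second is the diffusion generated by the geodesic spray plus an Ornstein--Uhlenbeck operator in each fiber. Let $P_t:E_{x_0}\to E_{x_t}$ be transport along the path. By Lemma \ref{linearization}, $P_t$ represents $d\phi_t$. We use the following standard properties; see, for example, \cite{IW}.

\begin{enumerate}
\item[(P1)] For $t>0$, $Z_t$ has a jointly continuous transition density, by H\"ormander's theorem. Its law therefore depends continuously on $Z_0$ in total variation. The law of $(Z_t,P_t)$ is weakly continuous in $(t,Z_0)$ for $t\ge0$.
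\item[(P2)] Let $c:[0,t]\to M$ be a smooth curve with initial state $Z_0$. The pair consisting of its final state and transport along $c$ lies in the support of the law of $(Z_t,P_t)$.
\item[(P3)] There is a stationary probability measure $\mu$ with positive density. It is normalized volume, multiplied for $m>0$ by the centered Gaussian with covariance $\sigma^2(2m\gamma)^{-1}I$. By (P1) and (P2), it is ergodic for the chain $(Z_{kt})_{k\ge0}$ for each $t>0$.
\item[(P4)] Under the stationary law, $\sup_{t\le1}\log^+\|P_t^{\pm1}\|$ is integrable.
\end{enumerate}

Every subquotient thus has well-defined Lyapunov exponents. By (P4), they can be computed along multiples of any fixed time. They do not change on passing to a finite cover of $M$. Since $Z_1$ has a density, the top exponent of $E$ is the almost sure growth rate of $\|P_t\|$ from every initial state. This is the number $\lambda$ of Section \ref{sec:summary}.

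\begin{lemma}\label{sumzero}
The exponents of any subquotient sum to zero. In particular, $\lambda\ge0$.
\end{lemma}
\begin{proof}
Choose a smooth metric on the subquotient. Then $\log|\det P_t|$ is the line integral of a smooth one-form $\alpha$ along $x_t$. If $m>0$, its stationary mean vanishes because $\dot x$ is centered given $x$. If $m=0$, its mean is a multiple of $\int_M\operatorname{div}\alpha=0$.
\end{proof}

\subsection{Results on Random Matrix Products}
Let $(Z_k)$ be an ergodic stationary Markov chain on a standard Borel space. Let $A_k\in GL(d,\R)$ be random matrices such that the conditional law of $(A_k,Z_{k+1})$ given the past is a fixed function of $Z_k$. Assume that $\log^+\|A_0^{\pm1}\|$ is integrable. After a measurable trivialization, transport over a fixed time step has this form. We use four known results.

\begin{enumerate}
\item[(M1)] (Ledrappier \cite{Led}.) If all exponents are equal, there is a measurable family of probability measures $\nu_z$ on projective space such that $A_0\nu_{Z_0}=\nu_{Z_1}$ almost surely.
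\item[(M2)] (Kifer \cite[Ch.~III]{Kif}.) There are constants $\beta_1>\dots>\beta_r$ and a measurable filtration $\R^d=S^1_z\supsetneq\dots\supsetneq S^{r+1}_z=0$ such that $A_0S^i_{Z_0}=S^i_{Z_1}$ almost surely. For almost every $z$, each vector in $S^i_z\setminus S^{i+1}_z$ has almost sure growth rate $\beta_i$, given $Z_0=z$.
\item[(M3)] (Furstenberg--Kifer \cite{FK}.) The top exponent of a block triangular product is the largest of the top exponents of its diagonal blocks.
\item[(M4)] (Furstenberg \cite{F}.) A subgroup of $PGL(d,\R)$ that preserves a probability measure on projective space is relatively compact, or preserves a finite union of nonzero proper subspaces.
\end{enumerate}

The result (M1) is often stated for matrices that are functions of the current state. To obtain our form, apply it to the chain $X_k=(Z_k,A_k,Z_{k+1})$. The measure attached to $X_1$ is then also a function of $X_0$. Since $X_0$ and $X_1$ are conditionally independent given $Z_1$, it is a function of $Z_1$.

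\section{Vanishing Exponents and Holonomy}\label{sec:hol}
The structures in (M1) and (M2) are only measurable. In this section we show that they are parallel, and deduce a geometric criterion for $\lambda=0$.

\subsection{A Regularity Lemma}
The use of continuity in total variation to regularize an invariant family goes back to the work on Furstenberg's criterion cited above; see in particular \cite{BBP1}. In our setting there is a short coupling proof.

\begin{lemma}\label{regularity}
Let $Q$ be a subquotient. For each state $z$ over $x\in M$, let $y(z)$ be a subspace of $Q_x$ of fixed dimension, or a probability measure on the projective space of $Q_x$. Suppose that $y$ is measurable and that, for each dyadic $t>0$,
\begin{equation}\label{inv}
P_t\,y(Z_0)=y(Z_t)
\end{equation}
almost surely under the stationary law. Then $y$ agrees almost everywhere with a continuous family that depends only on $x$ and is preserved by transport along every piecewise smooth curve.
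\end{lemma}
\begin{proof}
Call $z$ good if \eqref{inv} holds almost surely, for all dyadic $t$, when $Z_0=z$. Almost every state is good, so good states are dense.

Fix a state $z_0$, trivialize $Q$ near its base point, and let $V$ be a neighborhood of the identity in $GL(d,\R)$, where $d$ is the rank of $Q$. Choose a dyadic $t$ so small that, from every state close to $z_0$, the event
\[
\{x_t\text{ lies in the trivializing neighborhood and }P_t\in V\}
\]
has probability at least $9/10$. By (P1), the laws of $Z_t$ started from two states $z_1,z_2$ sufficiently close to $z_0$ are within $1/10$ in total variation. Couple the two processes so that their endpoints agree with probability at least $9/10$. With positive probability the endpoints agree and both events occur. If $z_1$ and $z_2$ are good, it follows that
\[
y(z_2)\in V^{-1}V\,y(z_1).
\]

The space of possible values of $y$ is compact, and $GL(d,\R)$ acts continuously on it. Since $V$ is arbitrary, the restriction of $y$ to good states has a limit at $z_0$. It therefore extends to a continuous family, which we again denote by $y$.

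By (P1), Eq.~\eqref{inv} now holds from every initial state. By (P2), transport along any smooth curve $c:[0,1]\to M$ takes the value of $y$ at the initial state to its value at the final state. If $m>0$, take a curve that leaves $x$ along the geodesic with velocity $v$, retraces its path, and ends at rest at $x$. Transport along it is the identity, so $y(x,v)=y(x,0)$. Invariance along piecewise smooth curves follows by concatenation.
\end{proof}

\subsection{A Criterion for Zero Exponent}
We will say that $M$ is \emph{prepared} if the Zariski closure of the holonomy group of $E$ is Zariski connected. Every $M$ has a prepared finite cover. Indeed, the closure has finitely many components, and contractible loops have holonomy in the identity component. This gives a homomorphism from $\pi_1(M)$ to a finite group, and we take the cover defined by its kernel.

\begin{proposition}\label{conformal}
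Let $Q$ be a subquotient whose exponents all vanish.
\begin{enumerate}
\item The holonomy group preserves a probability measure on the projective space of $Q_x$.
\item If $M$ is prepared and $Q$ is irreducible, then $Q$ carries a parallel conformal class of inner products.
\end{enumerate}
\end{proposition}
\begin{proof}
Trivialize $Q$ measurably. Applying (M1) with time step $2^{-k}$ gives a family $\nu^k$ that satisfies \eqref{inv} for all multiples of $2^{-k}$. Let $\nu$ be a weak-$*$ limit point of these families in the dual of $L^1(\mu;C(\R P^{d-1}))$. It is again a family of probability measures.

For a fixed $t$, Eq.~\eqref{inv} is equivalent to
\[
\mathbb E\big[G\,\nu_{Z_0}(\psi\circ P_t)\big]=\mathbb E\big[G\,\nu_{Z_t}(\psi)\big]
\]
for all bounded random variables $G$ and continuous functions $\psi$. Conditioning on $Z_0$ and on $Z_t$, respectively, shows that both sides are weak-$*$ continuous in $\nu$. Thus $\nu$ satisfies \eqref{inv} for every dyadic $t$, and Lemma \ref{regularity} proves (1).

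A Zariski connected group that preserves a finite union of subspaces preserves each maximal one. Under the hypotheses of (2), the second alternative of (M4) is therefore excluded. The holonomy group is relatively compact in $PGL(Q_x)$, and so preserves an inner product up to scale. Transporting its conformal class proves (2).
\end{proof}

\begin{proposition}\label{criterion}
We have $\lambda=0$ if and only if, over some finite cover of $M$, there is a flag of parallel subbundles $0=E_0\subset\dots\subset E_r=E$ such that each $E_j/E_{j-1}$ carries a parallel conformal class. In particular, the vanishing of $\lambda$ does not depend on $m$, $\gamma$ or $\sigma$.
\end{proposition}
\begin{proof}
If $\lambda=0$, then all exponents of $E$ vanish by Lemma \ref{sumzero}, and hence so do those of every subquotient. Take a maximal flag of parallel subbundles over a prepared cover and apply Proposition \ref{conformal}.

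Conversely, the exponents of a conformal quotient are all equal. They are zero by Lemma \ref{sumzero}, and (M3) gives $\lambda=0$.
\end{proof}

\begin{corollary}\label{imaginary}
If $\lambda=0$, then the commutator of any two elements of the holonomy algebra of $E$ has purely imaginary spectrum.
\end{corollary}
\begin{proof}
Such a commutator preserves the flag and is skew-symmetric on each quotient.
\end{proof}

\section{Curvature of a Conformal Subquotient}\label{sec:curv}
We now combine conformal invariance with the symmetry of the operators $R_e$. The linear algebra leading to \eqref{koszul} is the familiar calculation of the first prolongation of the conformal algebra. What is particular to our problem is that the curvature of $D$ defines an element of this prolongation, and that \eqref{RA} forces it to be zero.

\begin{proposition}\label{flat}
Let $Q=E'/E''$ be a subquotient with a parallel conformal class. If $E''_x\cap\so(T_xM)=0$, then the curvature $\Theta$ vanishes on $E'_x$.
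\end{proposition}
\begin{proof}
Put $\fa=E'_x\cap\so(T_xM)$. The curvature preserves the parallel subbundle $E'$. By Lemma \ref{curvature}, the range of $R_e$ therefore lies in $\fa$ for each $e\in E'_x$. Since $R_e$ is symmetric, it vanishes on $\fa^\perp$. It remains to show that $R_e\Omega=0$ for $\Omega\in\fa$.

By hypothesis, $\fa$ injects into $Q_x$, and we regard it as a subspace. Choose an inner product $h$ on $Q_x$ in the given conformal class. On $\fa$ write $h(A,B)=\langle A,JB\rangle$, where $J:\fa\to\fa$ is symmetric and positive definite.

For $\Omega\in\fa$, let $\Theta_\Omega$ be the curvature endomorphism of $Q_x$ induced by $e\mapsto R_e\Omega$. Since the conformal class is parallel, $\Theta_\Omega$ is a scalar plus an $h$-skew-symmetric map. The scalar is linear in $\Omega$, so it equals $\langle C,\Omega\rangle$ for some $C\in\fa$.

Define a trilinear form on $\fa$ by
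\[
T(A,B,B')=\langle R_AJB',JB\rangle=h(\Theta_{JB'}A,B).
\]
The first expression is symmetric in $B$ and $B'$. The second gives
\[
T(A,B,B')+T(B,A,B')=2h(C,B')h(A,B).
\]
Add to this identity the one with $B$ and $B'$ interchanged, and subtract the one with $A$ and $B'$ interchanged. We obtain
\begin{equation}\label{koszul}
T(A,B,B')=h(C,B')h(A,B)+h(C,B)h(A,B')-h(C,A)h(B,B').
\end{equation}
Taking $A=C$ and $B=B'=J^{-1}\Omega$ yields
\begin{equation}\label{RC}
\langle R_C\Omega,\Omega\rangle=2\langle C,\Omega\rangle^2-h(C,C)\langle J^{-1}\Omega,\Omega\rangle,\qquad\Omega\in\fa.
\end{equation}

We claim that $C=0$. By \eqref{RA}, $R_C$ is a commutator and has trace zero. Also $\langle R_CC,C\rangle=0$, because $\ad C$ is skew-symmetric and annihilates $C$. Suppose that $C\ne0$. As $R_C$ vanishes on $\fa^\perp$, the quadratic form \eqref{RC} has trace zero on $\fa\cap C^\perp$. But it is negative definite on that subspace. Hence $\fa=\R C$. In this case $J$ is a scalar, and \eqref{RC} gives
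\[
\langle R_CC,C\rangle=2|C|^4-|C|^4\ne0,
\]
a contradiction.

Thus $C=0$. Each $\Theta_\Omega$ is then $h$-skew-symmetric, and \eqref{koszul} shows that $R_A=0$ for all $A\in\fa$. The map $\Theta_\Omega$ takes $Q_x$ into $\fa$ and annihilates $\fa$, so its square is zero. A skew-symmetric map with square zero vanishes. Since $\fa$ injects into $Q_x$, we conclude that $R_e\Omega=0$ for all $e\in E'_x$.
\end{proof}

\subsection{Two Special Geometries}\label{sec:special}
Proposition \ref{flat} does not apply to subbundles of $E/\cK$ when there is continuous isotropy. We treat directly the two situations needed in low dimensions. Both use the following observation. If $\zeta$ is a vector field on $M$, then the variation of its components $u^{-1}\zeta$ in the direction $(\xi,A)$ is $u^{-1}w$, where
\begin{equation}\label{w}
w=\nabla_\xi\zeta-A\zeta.
\end{equation}

\begin{lemma}[Warped Products]\label{warped}
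Suppose that $\lambda=0$, and that on an open subset of $M$ the metric has the form $dr^2+f(r)^2g_N$, with $r$ in an interval. Then $q=(f')^2-ff''$ and $f''/f$ are constant on that interval.
\end{lemma}
\begin{proof}
Put $\zeta=\partial_r$ and $a=f'/f$. Along a solution of $\dot u=H_v(u)$, the vector $z=u^{-1}\zeta$ satisfies
\[
\dot r=\langle v,z\rangle,\qquad \dot z=a(r)\big(v-\langle v,z\rangle z\big).
\]
Let $(\xi,A)$ be transported along a curve with tangent $X$. Put $s=\langle\xi,\zeta\rangle$, and define $w$ by \eqref{w}, so that $w\perp\zeta$. Linearizing the last display gives
\[
Xs=\langle X,w\rangle,\qquad
\nabla_Xw=a's\big(X-\langle X,\zeta\rangle\zeta\big)-a\langle X,w\rangle\zeta-a\langle X,\zeta\rangle w.
\]

Let $\Sigma$ be the surface with coordinates $(r,\vartheta)$, where $\vartheta$ is arc length along a short geodesic of $g_N$. On $\Sigma$ put $p=\langle w,\partial_\vartheta\rangle$. We have $\nabla_{\partial_r}\partial_\vartheta=a\partial_\vartheta$, the vector $\nabla_{\partial_\vartheta}\partial_\vartheta$ is radial, and $a'f^2=-q$. Along curves in $\Sigma$ the equations become
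\[
ds=p\,d\vartheta,\qquad dp=-q(r)s\,d\vartheta.
\]
The map $(\xi,A)\mapsto(s,p)$ is onto. Thus $E|_\Sigma$ has a rank two quotient with connection
\[
d-L\,d\vartheta,\qquad L=\begin{pmatrix}0&1\\-q&0\end{pmatrix}.
\]

At a point where $q'\ne0$, its curvature is a nonzero multiple of the matrix unit $e_{21}$. Covariant derivatives of the curvature belong to the holonomy algebra. This algebra therefore also contains
\[
[L,e_{21}]=\operatorname{diag}(1,-1),\qquad [L,[L,e_{21}]]=-2e_{12}-2qe_{21},
\]
and hence contains $\mathfrak{sl}(2,\R)$. Lift $e_{12}$ and $e_{21}$ to the holonomy algebra of $E|_\Sigma$. Their commutator has eigenvalue $1$, contrary to Corollary \ref{imaginary}. So $q'=0$. Since $q'=-f^2(f''/f)'$, the lemma follows.
\end{proof}

In particular, every non-round $SO(n)$-invariant metric on $S^n$, for the standard action with two fixed points, has $\lambda>0$.

We recall the classical list of simply connected homogeneous three-manifolds with isotropy of positive dimension; see \cite{Dan}. Apart from the space forms, they are the spaces $\mathbb E(\kappa,\tau)$ with $\kappa\ne4\tau^2$. Such a space has a four-dimensional isometry group and fibers over the simply connected surface of curvature $\kappa$. The unit vertical field $\zeta$ is preserved up to sign by isometries and satisfies $\nabla_X\zeta=\tau X\times\zeta$. For $\kappa>0$ we obtain $S^2\times\R$ and the Berger spheres, and for $\kappa=0$ the Heisenberg group.

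\begin{lemma}[Homogeneous Geometries]\label{homogeneous}
If $\tM$ has constant curvature $\kappa$, or if $\tM=\mathbb E(\kappa,\tau)$, then $\lambda=0$ if and only if $\kappa\ge0$.
\end{lemma}
\begin{proof}
For a space form, $\cK=E$. For $\mathbb E(\kappa,\tau)$, the components $z=u^{-1}\zeta$ in an oriented frame satisfy $\dot z=\tau v\times z$. This is a rotation, so $|w|$ is constant under transport. The map $(\xi,A)\mapsto w$ has rank two. It annihilates $\cK$, since Killing fields commute with $\zeta$. Its kernel is therefore $\cK$, and $|w|^2$ is a parallel metric on $E/\cK$. In either case, (M3) shows that $\lambda$ is the top exponent of $\cK$.

Let $G=\Iso(\tM)$, with Lie algebra $\fg$, and let $\Gamma\subset G$ be the deck group. The bundle $\cK$ is flat, with holonomy $\Ad(\Gamma)$ acting on $\fg$.

If $\kappa>0$, then $\Ad(G)$ is compact. If $\kappa=0$, then $G$ is the semidirect product of a nilpotent group and a compact group, and $\Ad(G)$ preserves a flag with orthogonal action on the quotients. In both cases $\lambda=0$ by (M3).

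If $\kappa<0$, the quotient $\mathfrak s$ of $\fg$ by its radical is simple and noncompact. If $\lambda$ were zero, Proposition \ref{conformal} would give a $\Gamma$-invariant probability measure on the projective space of $\mathfrak s$. Since $\Gamma$ is a cocompact lattice, averaging over $G/\Gamma$ would give a $G$-invariant one. This contradicts (M4), because the identity component of $G$ acts irreducibly on $\mathfrak s$, with unbounded image in $PGL(\mathfrak s)$.
\end{proof}

\section{Positivity of the Exponent}\label{sec:main}
We can now prove the results stated in Section \ref{sec:summary}.

\begin{theorem}\label{main}
Let $M$ be a closed connected Riemannian manifold of dimension $n\ge2$. Suppose that some point of $\tM$ has finite stabilizer in $\Iso(\tM)$. Fix $m\ge0$ and $\gamma,\sigma>0$. Then there is $\beta>0$ such that, for every initial condition and every $e\in T_{u_0}O(M)$ that does not belong to $\cK$,
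\begin{equation}\label{growth}
\liminf_{t\to\infty}\frac1t\log|d\phi_t(u_0)e|\ge\beta\qquad\text{almost surely}.
\end{equation}
In particular, $\lambda>0$.
\end{theorem}
\begin{proof}
By the principal orbit theorem \cite{AB}, stabilizers are finite on an open dense subset of $\tM$. By (K2),
\begin{equation}\label{dense}
\cK_x\cap\so(T_xM)=0
\end{equation}
for a dense set of $x$. In particular, $\cK\ne E$.

Apply (M2) to $E$. Let $\cS_z$ be the largest member of the filtration with nonpositive growth rate, or zero if there is none. For almost every $z$, this is the space of vectors whose almost sure growth rate is nonpositive. It is therefore independent of the time step used in (M2), and satisfies \eqref{inv} for every dyadic $t$. By Lemma \ref{regularity}, it agrees almost everywhere with a parallel subbundle $\cS\subset E$. If $\cS\neq0$, its top exponent is nonpositive, so all its exponents vanish by Lemma \ref{sumzero}.

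We claim that $\cS\subset\cK$. It suffices to prove this over a prepared finite cover. Suppose that it fails, and put $E''=\cS\cap\cK$. Choose a parallel subbundle $E'$ of least rank such that
\[
E''\subsetneq E'\subset\cS.
\]
The subquotient $E'/E''$ is irreducible and its exponents vanish. By Proposition \ref{conformal}, it has a parallel conformal class. Proposition \ref{flat} and \eqref{dense} show that the curvature of $E'$ vanishes on a dense set, and hence everywhere. Now (K1) gives $E'\subset\cK\cap\cS=E''$, a contradiction.

Thus $\cS\ne E$, and at least one of the numbers $\beta_i$ in (M2), taken with time step $1$, is positive. Let $\beta$ be the smallest positive one. For almost every initial state, \eqref{growth} holds for each $e\notin\cS$.

Finally, take any initial state and any $e\notin\cK$. Since $\cS$ is parallel and contained in $\cK$, we have $P_1e\notin\cS$ almost surely. The law of $Z_1$ is absolutely continuous with respect to $\mu$. The Markov property at time $1$ now gives \eqref{growth}.
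\end{proof}

\begin{theorem}\label{lowdim}
Let $M$ be closed and connected, and fix $m\ge0$ and $\gamma,\sigma>0$.
\begin{enumerate}
\item If $n=2$, then $\lambda=0$ if and only if $M$ has constant nonnegative curvature.
\item If $n=3$, then $\lambda=0$ if and only if $\tM$ is isometric to Euclidean space, a round sphere, the product of a round $S^2$ with $\R$, a Berger sphere, or the Heisenberg group with a left-invariant metric.
\end{enumerate}
\end{theorem}
\begin{proof}
The listed spaces have $\lambda=0$ by Lemma \ref{homogeneous}. Conversely, suppose that $\lambda=0$. By Theorem \ref{main}, every point of $\tM$ is fixed by a circle of isometries. If $n=2$, the gradient of the Gauss curvature must then vanish everywhere, and Lemma \ref{homogeneous} proves (1).

Let $n=3$, and let $G$ be the identity component of $\Iso(\tM)$. By Lemma \ref{homogeneous}, it is enough to show that $G$ is transitive. Suppose that it is not. We use the standard structure of isometric actions \cite{AB}.

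The stabilizer of a point on a principal orbit fixes the normal space to the orbit. It also contains a circle, which rotates a plane. The principal orbits are therefore surfaces with rotational isotropy. Let $c:\R\to\tM$ be a unit speed geodesic that starts normally to one of them. Let $I$ be the maximal interval containing $0$ on which the orbit of $c(r)$ is two-dimensional. Then $G\cdot c(I)$ is dense, and $G\cdot c(\R)=\tM$.

Along $c(I)$, rotational isotropy makes the orbit metrics proportional. The metric is thus locally $dr^2+f(r)^2g_N$, where $g_N$ has constant curvature $k$. At any finite endpoint of $I$ the orbit dimension drops, so $f\to0$ there.

The sectional curvatures of tangential and radial planes differ by
\[
\delta=\frac{k-(f')^2}{f^2}+\frac{f''}{f}=\frac{k-q}{f^2}.
\]
By Lemma \ref{warped}, $q$ and $f''/f$ are constant on $I$. The function $|\delta|$ is a fixed multiple of the norm of the traceless Ricci tensor, which is continuous on the compact manifold $M$.

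If $q=k$, then $\tM$ is Einstein on a dense set, and hence has constant curvature. So $G$ is transitive.

If $q\ne k$, boundedness of $\delta$ shows that $f$ is bounded away from zero. Hence $I=\R$, and the traceless Ricci tensor vanishes nowhere. By compactness, $|\delta|$ is bounded away from zero, so $f$ is bounded above. A bounded positive function on $\R$ with $f''/f$ constant is itself constant. Thus $\tM$ is the product of a line and a surface of constant curvature, and $G$ is again transitive. This contradiction proves (2).
\end{proof}

We conclude with three classes of examples in higher dimensions.

\begin{corollary}
For all $m\ge0$ and $\gamma,\sigma>0$, we have $\lambda>0$ in each of the following cases.
\begin{enumerate}
\item The Ricci tensor has $n$ distinct eigenvalues at some point. For $n\ge3$, this holds on an open dense set of smooth metrics.
\item The manifold $M$ is simply connected and admits no metric of positive scalar curvature. The metric under consideration is arbitrary.
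\item The metric is Ricci-flat and not flat.
\end{enumerate}
\end{corollary}
\begin{proof}
In (1), the stabilizer of a lift of the point preserves $n$ orthogonal lines, and so is finite. For $n\ge3$, the Ricci tensor at a point can be perturbed in any direction by a small change of the metric. This gives density, and openness is clear.

In (2), the Lawson--Yau theorem \cite{LY} states that an effective smooth action of a compact connected nonabelian Lie group would give a metric of positive scalar curvature. The identity component of $\Iso(M)$ is therefore a torus. An effective torus action has trivial principal stabilizer, so Theorem \ref{main} applies.

In (3), a finite cover of $M$ is the Riemannian product of a flat torus and a simply connected closed Ricci-flat manifold $M_0$ of positive dimension \cite[Ch.~6]{Besse}. By Bochner's theorem, Killing fields on $M_0$ are $\nabla$-parallel. They vanish because $M_0$ is closed and simply connected. The bundle $TM_0\oplus\so(TM_0)$ pulls back to a parallel subbundle of $E$. Its top exponent is positive by Theorem \ref{main} applied to $M_0$.
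\end{proof}

Case (2) includes every metric on a K3 surface, and every metric on the exotic spheres of Hitchin \cite{Hit} that carry no metric of positive scalar curvature.

\end{document}
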